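\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Gromov-Witten varieties and the L\"uroth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14N35; Secondary 14E08, 14M15, 14M20, 14N15}

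\begin{abstract}
  The general cubic threefold, the general quartic threefold, and the
  general complete intersection of two or more quadrics are shown to
  be intersections of three Schubert varieties in general position in
  an isotropic Grassmannian.  They are also birational to 3-point
  Gromov-Witten varieties of positive degree.  As a consequence, Lee
  and Pandharipande's question of which Gromov-Witten varieties are
  rational has no answer in terms of the degree and the Schubert
  classes alone: a variety of conics meeting three Schubert varieties
  in a Lagrangian Grassmannian can be rational for a dense set of
  positions and fail to be stably rational for very general positions.
  We also obtain Gromov-Witten varieties that are unirational but not
  rational, and one that is cohomologically trivial but not uniruled.
\end{abstract}

\maketitle

\section{Introduction}

The quantum $K$-theory of Givental \cite{givental} and Lee \cite{lee}
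attaches an integer to each Gromov-Witten variety of a homogeneous
space $G/P$, that is, to each variety of rational curves of a given
degree that meet Schubert varieties in general position.  This integer
is the Euler characteristic of the structure sheaf, so it depends only
on the birational type of the variety.  The resulting theory is now
well developed.  Its products are finite \cite{act}, and Buch, Chaput,
Mihalcea, and Perrin have recently shown that its structure constants
have alternating signs \cite{bcmp:positivity}.

Much less is known about the birational types themselves.  The full
moduli space of stable maps to $G/P$ is rational \cite{kp}, and Lee
and Pandharipande \cite{lp} raised the problem of deciding which
Gromov-Witten varieties share this property.  For Grassmannians of
type A, Buch and Mihalcea \cite{bm} proved rationality in large
degrees, and used it to compute the $K$-theoretic invariants.  Chaput
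and Perrin \cite{cp} went on to treat curves through three points of
the other cominuscule spaces.  In the opposite direction,
Pandharipande \cite{pandharipande} found Gromov-Witten curves of
positive genus, and \cite{bm} contains a Gromov-Witten surface with
Euler characteristic 2.  These examples are all detected by the
cohomology of the structure sheaf.  Since Gromov-Witten varieties are
defined by rank conditions on general linear data, one could hope that
this is the only obstruction, or at least that rationality can be read
off from the degree and the Schubert classes.

We show that both hopes are false, already for three marked points.
Our first main result is that the general complete intersection of two
or more quadrics, in any positive dimension, is an intersection of
three Schubert varieties in general position in a Lagrangian
Grassmannian, and is birational to a Gromov-Witten variety of positive
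degree.  Together with a theorem of Hassett, Pirutka, and Tschinkel
\cite{hpt}, this produces three Schubert classes on $\LG(24,48)$ for
which the variety of incident conics is rational for a dense set of
positions, but is not stably rational for very general positions.  No
matter how the Zariski open set of general positions is chosen, it
contains positions of both kinds.  In this sense the problem of Lee
and Pandharipande has no combinatorial solution.

Our second main result is that the general cubic threefold and the
general quartic threefold are triple intersections of Schubert
varieties, in the orthogonal Grassmannians $\OG(6,32)$ and
$\OG(6,40)$, and are birational to Gromov-Witten varieties of conics.
The counterexamples to the L\"uroth problem of Clemens and Griffiths
\cite{cg}, and the birationally rigid threefolds of Iskovskikh and
Manin \cite{im}, thus occur in Schubert calculus.  So does the general
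cubic fourfold containing a plane.  Our third result is a
Gromov-Witten variety of lines on $\LG(9,18)$ whose structure sheaf has
the cohomology of a point, although the variety is not even uniruled.

The proofs have two ingredients.  Three general maximal isotropic
subspaces determine a bilinear form on each of them.  We use this form
to identify certain triple intersections on isotropic Grassmannians
with degeneracy loci of a {\em general\/} symmetric or skew-symmetric
form over an intersection of Schubert varieties of type A.  The second
ingredient converts a triple intersection into a variety of curves, by
replacing each point with its orbit under a one-parameter group.

Both ingredients have precedents.  The form attached to three
Lagrangians is the one that defines the Maslov index \cite{lv}.  The
change of degree is the geometric form of the Seidel symmetry, as in
the work of Agnihotri and Woodward \cite{aw} and Belkale
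\cite{belkale}.  Intersections of quadrics arise in the proofs of the
Pieri rules for maximal isotropic Grassmannians by Sottile
\cite{sottile} and by Buch and Ravikumar \cite{br}.  Our first result
concerns an intersection of this Pieri type, and what we add there is
that the quadrics can be made general.  The irrationality theorems for
cubics, quartics, and intersections of quadrics are quoted from the
literature.  All of our examples are of type C or D, and we have not
been able to decide whether the same phenomena occur in type A.

Section~\ref{S:gw} fixes notation and proves the change of degree.
Section~\ref{S:triple} identifies triple intersections with degeneracy
loci.  The three main results are then proved in
sections~\ref{S:quadrics}, \ref{S:pfaff}, and \ref{S:acyclic}.

\section{Gromov-Witten varieties} \label{S:gw}

\subsection{Definitions}

We work over $\C$.  Let $V$ be a vector space of dimension $2n$ with a
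non-degenerate form $\langle\,,\rangle$ that is symplectic or
symmetric, and let $G$ be $\Sp(V)$ or $\SO(V)$ accordingly.  In the
orthogonal case we always assume that $n$ is even.  An {\em isotropic
flag\/} $E$ is a chain $E_1 \subset \dots \subset E_n$ of isotropic
subspaces with $\dim E_i = i$.  In the orthogonal case we require
$E_n$ to lie in a fixed one of the two families of maximal isotropic
subspaces.  The isotropic flags form the variety $G/B$, and two
general flags $E$ and $E'$ satisfy $E_n \cap E'_n = 0$.

For $s<n$ let $X_s$ be the Grassmannian of isotropic $s$-planes in
$V$; in the orthogonal case it is written $\OG(s,2n)$.  Let $X_n$ be
the Lagrangian Grassmannian $\LG(n,2n)$ if $V$ is symplectic, and
either family $\OG(n,2n)$ of maximal isotropic subspaces if $V$ is
orthogonal.  A {\em Schubert variety\/} in $X = X_s$ relative to $E$
is a closed irreducible subvariety $\Omega$ that is preserved by the
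stabilizer of $E$.  Its open orbit is denoted $\Omega^\circ$.  We
measure degrees of curves in the Pl\"ucker embedding.  In the
orthogonal case we only consider positive degrees when $s \leq n-2$,
so the degree determines the homology class.

Fix three Schubert classes on $X$ and a degree $d$.  A {\em
position\/} is a triple of flags $(E^1,E^2,E^3) \in (G/B)^3$.  It
determines Schubert varieties $\Omega_1,\Omega_2,\Omega_3$ in the given
classes, and hence a {\em Gromov-Witten variety}
\[ GW_d(\Omega_1,\Omega_2,\Omega_3) = \ev_1^{-1}(\Omega_1) \cap
   \ev_2^{-1}(\Omega_2) \cap \ev_3^{-1}(\Omega_3)
   \ \subset \ \Mb_{0,3}(X,d) \,.
\]
For $d=0$ this is $\Omega_1 \cap \Omega_2 \cap \Omega_3$.  Let
$GW_d^\circ(\Omega_1,\Omega_2,\Omega_3)$ be the open subset of maps $f
: \bP^1 \to X$ with $f(0) \in \Omega_1^\circ$, $f(1) \in
\Omega_2^\circ$, and $f(\infty) \in \Omega_3^\circ$.  The maps with
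irreducible domain form a smooth dense open subset of $\Mb_{0,3}(X,d)$
\cite{fp}.  Kleiman's theorem \cite{kleiman} therefore shows that
$GW_d^\circ$ is smooth and dense in $GW_d$ for general positions.  For
such positions $GW_d$ is also reduced, with rational singularities
\cite[\S 3]{bcmp:finiteness}.  In particular, the groups
$H^i(GW_d,\cO)$ can be computed on any smooth projective model.

Let $\{Z_p\}$ be a family of varieties parametrized by an irreducible
variety $S$.  We say that $GW_d(\Omega_1,\Omega_2,\Omega_3)$ {\em
realizes\/} this family if there is an irreducible variety $\cT$ with
dominant morphisms $e : \cT \to (G/B)^3$ and $p : \cT \to S$, such that
the Gromov-Witten variety in position $e(t)$ is isomorphic to
$Z_{p(t)}$ for every $t \in \cT$.  If the two are only birational, we
say that the family is realized {\em birationally}.  In either case a
general position gives a general member of the family, and a general
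member comes from a general position.  As usual, {\em very general\/}
means outside a countable union of proper closed subsets.

\begin{lemma} \label{L:transfer}
  Suppose that $GW_d(\Omega_1,\Omega_2,\Omega_3)$ birationally realizes
  the family $\{Z_p\}$.  A birational property that holds for very
  general $p$ holds for the Gromov-Witten variety in very general
  position.  A birational property that holds for a Euclidean dense
  set of $p$ holds for a Euclidean dense set of positions.
\end{lemma}
\begin{proof}
  After shrinking $\cT$, the maps $e$ and $p$ are smooth, hence open.
  The inverse image under $p$ of a dense set is then dense in $\cT$,
  and its image under $e$ is dense in $(G/B)^3$.  This proves the
  second claim.  For the first, the property holds outside a countable
  union of proper closed subsets $\cT_i \subset \cT$.  If a non-empty
  fiber of $e$ lies in this union, then one of its components lies in
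  a single $\cT_i$.  Since $\dim \cT_i < \dim \cT$, this confines the
  position to a proper closed subset of $(G/B)^3$ depending only on
  $i$.
\end{proof}

\subsection{Change of degree}

The next proposition is a case of the Seidel symmetry, cf.\ \cite{aw,
belkale}.  We need it for varieties and not only for their numbers of
points, so we include a proof.

\begin{prop} \label{P:degree}
  Let $X = X_s$, where $s \leq n-2$ if $V$ is orthogonal.  Let
  $\Omega_1,\Omega_2,\Omega_3 \subset X$ be Schubert varieties in
  general position with non-empty intersection.  Set $a_i = \dim(P \cap
  E^i_n)$ for $P \in \Omega_i^\circ$, and set $d = s-a_1-a_3$.  Then
  there are Schubert varieties $\Omega'_1$ and $\Omega'_3$ such that
  $GW_d(\Omega'_1,\Omega_2,\Omega'_3)$ birationally realizes the family
  of intersections $\Omega_1 \cap \Omega_2 \cap \Omega_3$.
\end{prop}
\begin{proof}
  Write $L_i = E^i_n$, and let $B_i \subset G$ be the stabilizer of
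  $E^i$.  We have $V = L_1 \oplus L_3$.  The stabilizers of $L_1$ and
  $L_3$ are opposite parabolic subgroups $MN_1$ and $MN_3$, with common
  Levi factor $M \cong \GL(L_1)$ and abelian unipotent radicals $N_1$
  and $N_3$.  Define Borel subgroups
  \[ B'_1 = (B_1 \cap M)\, N_3 \quad \text{and} \quad
     B'_3 = (B_3 \cap M)\, N_1 \,. \]
  The rule $(B_1,B_2,B_3) \mapsto (B'_1,B_2,B'_3)$ is an involution of
  the open subset of $(G/B)^3$ where $L_1 \cap L_3 = 0$.  It therefore
  takes general positions to general positions.  For $i=1,3$, choose a
  maximal torus of $B_i \cap M$ and let $P_i \in \Omega_i^\circ$ be its
  fixed point.  Let $\Omega'_i$ be the closure of $B'_i . P_i$.  The
  class of this Schubert variety does not depend on the position or on
  the choices.

  Let $\lambda(z) \in \GL(V)$ act by $z$ on $L_1$ and by $1$ on $L_3$.
  This is a scalar multiple of a central element of $M$, so it acts on
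  $X$ and fixes $P_1$ and $P_3$.  Conjugation by $\lambda(z)$
  multiplies $N_1$ by $z$ and $N_3$ by $z^{-1}$.  Given a morphism $f :
  \bP^1 \to X$, let $f' : \bP^1 \to X$ be the extension of $z \mapsto
  \lambda(z) . f(z)$.  Then $f \mapsto f'$ is a bijection on the set of
  all such morphisms, and $f'(1) = f(1)$.

  To compare $f$ and $f'$ at $0$, set $A = \C[[z]]$.  Let $I, I'
  \subset G(A)$ and $I_M \subset M(A)$ be the subgroups of elements
  whose value at $z=0$ lies in $B_1$, $B'_1$, and $B_1 \cap M$,
  respectively.  Factorization in the open subset $N_3 M N_1 \subset G$
  gives
  \[ I = N_3(zA)\, I_M\, N_1(A) \quad \text{and} \quad
     I' = N_3(A)\, I_M\, N_1(zA) \,, \]
  so $\lambda I \lambda^{-1} = I'$.  Since the orbit map $G \to X$ is
  smooth, we have $f(0) \in \Omega_1^\circ$ if and only if the formal
  germ of $f$ at $0$ is $g.P_1$ for some $g \in I$.  This is equivalent
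  to the germ of $f'$ being $g'.P_1$, where $g' = \lambda g
  \lambda^{-1} \in I'$.  Hence $f(0) \in \Omega_1^\circ$ if and only if
  $f'(0) \in (\Omega'_1)^\circ$.  The same argument in the coordinate
  $z^{-1}$ shows that $f(\infty) \in \Omega_3^\circ$ if and only if
  $f'(\infty) \in (\Omega'_3)^\circ$.

  Assume that these conditions hold.  Over $\C^*$, multiplication by
  $\lambda$ is an isomorphism $f^*\cO(-1) \to {f'}^*\cO(-1)$.  If $\xi$
  is a Pl\"ucker vector of $P_1$, then $\lambda g \xi = z^{a_1} g'
  \xi$, so this isomorphism has a zero of order $a_1$ at $0$.  Since
  $\dim(P_3 \cap L_1) = s-a_3$, it has a pole of order $s-a_3$ at
  $\infty$.  It follows that $\deg f' = \deg f + d$.  In particular,
  $f'$ has degree $d$ exactly when $f$ is constant.  We conclude that
  \[ \ev_2 : GW_d^\circ(\Omega'_1,\Omega_2,\Omega'_3) \to
     \Omega_1^\circ \cap \Omega_2^\circ \cap \Omega_3^\circ \]
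  is a bijective morphism of smooth varieties, and thus an isomorphism.
\end{proof}

\section{Triple intersections as degeneracy loci} \label{S:triple}

Set $U = \C^n$.  Let $S$ be the irreducible variety of quadruples
$(b,F^1,F^2,F^3)$, where the $F^i$ are complete flags in $U$, and $b$
is a non-degenerate bilinear form on $U$ that is symmetric if $V$ is
symplectic and skew-symmetric if $V$ is orthogonal.  For a subspace $R
\subset U$ we write $R^\perp$ for its orthogonal with respect to $b$.
Thus $R \cap R^\perp$ is the radical of $b|_R$.  In the following
theorem, $\Sigma_i$ denotes a Schubert variety of a fixed class in a
Grassmannian of type A, taken relative to the flag $F^i$.  All loci
have their reduced structures.

\begin{thm} \label{T:triple}
  Let $1 \leq j \leq k$ be integers with $k+j \leq n-2$.

  {\rm (a)} Let $\Sigma_1, \Sigma_2 \subset \Gr(k,U)$ and $\Sigma_3
  \subset \Gr(j,U)$.  The family over $S$ given by
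  \[ Z = \{ R \in \Sigma_1 \cap \Sigma_2 \mid K \subset R \cap R^\perp
     \text{ for some } K \in \Sigma_3 \} \]
  is realized by an intersection of three Schubert varieties in $X_n$.

  {\rm (b)} Let $\Sigma_1, \Sigma_2, \Sigma_3 \subset \Gr(k,U)$.  The
  family over $S$ given by
  \[ Z = \{ (K,R) \in \Gr(j,U) \times (\Sigma_1 \cap \Sigma_2 \cap
     \Sigma_3) \mid K \subset R \cap R^\perp \} \]
  is realized by an intersection of three Schubert varieties in
  $X_{k+j}$.

  {\rm (c)} Assume that the general $Z$ is non-empty, and in case {\rm
  (a)} that $V$ is symplectic.  Then the family is birationally
  realized by a 3-point Gromov-Witten variety of degree $k-j$ on the
  same Grassmannian.
\end{thm}

The proof uses a normal form for three maximal isotropic subspaces.

\begin{lemma} \label{L:normal}
  Let $L_1,L_2,L_3 \subset V$ be pairwise transversal maximal isotropic
  subspaces.  A choice of basis for $L_3$ determines an isomorphism $V
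  \cong U \oplus U$ and a form $b$ as above, such that
  \begin{equation} \label{E:form}
    \langle (u,v), (u',v') \rangle = b(u,v') - b(v,u') \,,
  \end{equation}
  and such that $L_i$ is the image of the map $\iota_i : U \to V$
  defined by
  \[ \iota_1(u) = (0,u) \,, \quad \iota_2(u) = (u,0) \,, \quad
     \iota_3(u) = (u,u) \,. \]
  Every form $b$ occurs for some triple.
\end{lemma}
\begin{proof}
  The projections of $V = L_2 \oplus L_1$ identify $U = L_3$ with both
  $L_2$ and $L_1$.  Set $b(u,v) = \langle (u,0), (0,v) \rangle$.  Since
  the diagonal is isotropic, we have $\langle (0,v), (u,0) \rangle =
  -b(v,u)$.  This gives (\ref{E:form}) and the asserted symmetry of
  $b$.  Conversely, for any $b$, formula (\ref{E:form}) defines a space
  isometric to $V$.  In the orthogonal case the three subspaces lie in
  the same family because $n$ is even, and the isometry can be chosen
  to make this the prescribed family.
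\end{proof}

We also need two kinds of Schubert varieties.  Let $E$ be an isotropic
flag, and let $\Sigma \subset \Gr(t,E_n)$ be a Schubert variety
relative to $E$, where $t<n$.  Define
\begin{align*}
  \Omega_s(\Sigma) &= \{ P \in X_s \mid K \subset P \text{ for some }
    K \in \Sigma \} && \text{for $s \geq t$,} \\
  \wt\Omega_s(\Sigma) &= \{ P \in X_s \mid P \subset \Lambda
    \text{ for some } \Lambda \in \Omega_n(\Sigma) \} \,.
\end{align*}
The first set is the image of a bundle of isotropic Grassmannians over
$\Sigma$, and the second is the image of a Grassmann bundle over
$\Omega_n(\Sigma)$.  Both are therefore closed and irreducible.  As
they are preserved by the stabilizer of $E$, they are Schubert
varieties.

\begin{proof}[Proof of Theorem~\ref{T:triple}]
  In the orthogonal case we take $X_n$ to be the family whose members
  $\Lambda$ satisfy $\dim(\Lambda \cap E_n) \equiv k \pmod 2$.  Let
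  $\cT$ be the variety of positions for which the subspaces $L_i =
  E^i_n$ are pairwise transversal, together with a basis of $L_3$.  It
  is irreducible and dominates $(G/B)^3$.  By Lemma~\ref{L:normal},
  each point of $\cT$ determines a form $b$ and three flags
  $\iota_i^{-1}(E^i)$ in $U$, and these data are arbitrary.

  Call the index $i$ {\em dual\/} if $i=1$, or if $i=3$ and we are in
  case (b).  If $i$ is not dual, we set $F^i = \iota_i^{-1}(E^i)$ and
  $\Sigma'_i = \{ \iota_i(R) \mid R \in \Sigma_i \}$.  If $i$ is dual,
  we set $F^i_a = \iota_i^{-1}(E^i_{n-a})^\perp$ and $\Sigma'_i = \{
  \iota_i(R^\perp) \mid R \in \Sigma_i \}$.  This defines a surjective
  morphism $\cT \to S$, and $\Sigma'_i$ is a Schubert variety relative
  to $E^i$ whose class depends only on that of $\Sigma_i$.

  For part (a), let $\Lambda \in \Omega_n(\Sigma'_1) \cap
  \Omega_n(\Sigma'_2)$.  Then $\Lambda$ contains $0 \oplus R_1^\perp$
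  and $R \oplus 0$ for some $R_1 \in \Sigma_1$ and $R \in \Sigma_2$.
  Since $\Lambda$ is isotropic, (\ref{E:form}) shows that $R \subset
  R_1$.  Hence $R = R_1$ and $\Lambda = R \oplus R^\perp$.  Conversely,
  $R \oplus R^\perp$ lies in both Schubert varieties whenever $R \in
  \Sigma_1 \cap \Sigma_2$.  It contains $\iota_3(K)$ if and only if $K
  \subset R \cap R^\perp$.  The closed embedding $R \mapsto R \oplus
  R^\perp$ therefore identifies $Z$ with $\Omega_n(\Sigma'_1) \cap
  \Omega_n(\Sigma'_2) \cap \Omega_n(\Sigma'_3)$.

  For part (b), set $s = k+j$.  We claim that the closed embedding
  $(K,R) \mapsto R \oplus K$ identifies $Z$ with
  \begin{equation} \label{E:inter}
    \wt\Omega_s(\Sigma'_1) \cap \Omega_s(\Sigma'_2) \cap
    \wt\Omega_s(\Sigma'_3) \,.
  \end{equation}
  Define $p_1, p_3 : V \to U$ by $p_1(u,v) = u$ and $p_3(u,v) = u-v$.
  For $i = 1,3$, the map $p_i$ has kernel $L_i$, and we have $p_i
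  \iota_2 = \mathrm{id}$ and
  \begin{equation} \label{E:pair}
    \langle w, \iota_i(u) \rangle = b(p_i(w), u) \quad
    \text{for $w \in V$ and $u \in U$.}
  \end{equation}
  Let $P$ be a point of (\ref{E:inter}).  It contains $R \oplus 0$ for
  some $R \in \Sigma_2$.  For $i=1,3$ it is orthogonal to
  $\iota_i(R_i^\perp)$ for some $R_i \in \Sigma_i$, so (\ref{E:pair})
  gives $R \subset p_i(P) \subset R_i$.  It follows that $R_1 = R =
  R_3$ and $R \oplus 0 \subset P \subset R \oplus R$.  Hence $P = R
  \oplus K$ for a subspace $K \subset R$ of dimension $j$, and $K
  \subset R^\perp$ because $P$ is isotropic.

  Conversely, let $(K,R) \in Z$ and set $P = R \oplus K$.  This is a
  point of $\Omega_s(\Sigma'_2)$ with $p_1(P) = p_3(P) = R$.  For
  $i=1,3$, the subspace $\Lambda_i = P + \iota_i(R^\perp)$ is isotropic
  by (\ref{E:pair}).  Its image under $p_i$ has dimension $k$, and it
  meets $L_i$ in dimension at least $n-k$.  We deduce that $\dim
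  \Lambda_i = n$ and $\dim(\Lambda_i \cap L_i) = n-k$.  Thus $\Lambda_i
  \in \Omega_n(\Sigma'_i)$ and $P \in \wt\Omega_s(\Sigma'_i)$, which
  proves the claim.

  Part (c) follows from Proposition~\ref{P:degree}.  In case (a), a
  general Lagrangian containing a given subspace of $E_n$ meets $E_n$
  in exactly that subspace, so $(s,a_1,a_3) = (n,n-k,j)$.  In case (b)
  we have $(R \oplus K) \cap L_i = \iota_i(K)$ for $i=1,3$, so
  $(s,a_1,a_3) = (k+j,j,j)$.  In both cases $d = k-j$.
\end{proof}

All our applications use the same kind of Schubert varieties
$\Sigma_1$ and $\Sigma_2$.  Write $n = n_1 + \dots + n_k + n_0$, where
$n_0 \geq 0$ and the other summands are positive.  Two general flags
$F^1$ and $F^2$ determine a decomposition
\[ U = U_1 \oplus \dots \oplus U_k \oplus U_0 \,, \qquad
   \dim U_a = n_a \,, \]
whose partial sums from the left belong to $F^1$, and whose partial
sums from the right belong to $F^2$.  We set
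\begin{equation} \label{E:sigma}
\begin{split}
  \Sigma_1 &= \{ R \mid \dim R \cap (U_1 + \dots + U_a) \geq a
    \text{ for } 1 \leq a \leq k \} \,, \\
  \Sigma_2 &= \{ R \mid \dim R \cap (U_a + \dots + U_k + U_0)
    \geq k-a+1 \text{ for } 1 \leq a \leq k \} \,.
\end{split}
\end{equation}

\begin{lemma} \label{L:lines}
  {\rm (a)} The points of $\Sigma_1 \cap \Sigma_2$ are the subspaces
  $\ell_1 \oplus \dots \oplus \ell_k$ with $\ell_a \in \bP(U_a)$.

  {\rm (b)} Assume that $n_1 = m \geq 2$, that $n_a \in \{m,1\}$ for $2
  \leq a \leq k$, and that $F^3$ is general.  Set $A = F^3_{m+n_0} \cap
  (U_1 + \dots + U_k)$.  For $x \in A$, let $v_a(x)$ be the component of
  $x$ in $U_a$ if $n_a = m$, and a fixed generator of $U_a$ if $n_a =
  1$.  Let $R_x$ be the span of $v_1(x),\dots,v_k(x)$.  Then $x \mapsto
  R_x$ is an isomorphism
  \[ \bP^{m-1} = \bP(A) \ \cong \ \{ R \in \Sigma_1 \cap \Sigma_2 \mid
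     R \cap F^3_{m+n_0} \neq 0 \} \,, \]
  and $R_x \cap F^3_{m+n_0} = \C x$.
\end{lemma}
\begin{proof}
  The two subspaces of $R$ that appear in (\ref{E:sigma}) for a given
  $a$ have dimensions adding up to more than $k$.  So $R \cap U_a \neq
  0$ for each $a$, which proves (a).  In (b), the space $A$ has
  dimension $m$ and projects isomorphically onto each $U_a$ with $1
  \leq a \leq k$ and $n_a = m$.  A non-zero vector $x \in F^3_{m+n_0}$
  lies in $\ell_1 \oplus \dots \oplus \ell_k$ if and only if $x \in A$
  and $\ell_a = \C v_a(x)$ for all $a$.  The line $\C x$ is recovered
  from $\ell_1$.
\end{proof}

\section{Intersections of quadrics} \label{S:quadrics}

\begin{thm} \label{T:quadrics}
  Let $r \geq 2$ and $m \geq r+2$.  The family of complete
  intersections of $r$ quadrics in $\bP^{m-1}$ is realized by an
  intersection of three Schubert varieties in $\LG(n,2n)$ for every $n
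  \geq rm$, and in $\OG(n,2n)$ for every even $n \geq (r+1)m$.  On these
  Lagrangian Grassmannians it is also birationally realized by a
  3-point Gromov-Witten variety of degree $r-1$.
\end{thm}
\begin{proof}
  Set $k=r$ in the symplectic case and $k = r+1$ in the orthogonal
  case.  We apply Theorem~\ref{T:triple}(a) with $j=1$, with $\Sigma_1$
  and $\Sigma_2$ given by (\ref{E:sigma}) for $n_1 = \dots = n_k = m$,
  and with $\Sigma_3 = \bP(F^3_{m+n_0})$.  By Lemma~\ref{L:lines}, the
  variety $Z$ is the set of $x \in \bP(A)$ for which $x \in R_x^\perp$.
  It is therefore cut out by the quadrics
  \[ q_a(x) = b(x, v_a(x)) = \sum_{c=1}^k b(v_c(x), v_a(x)) \,, \qquad
     1 \leq a \leq k \,. \]
  If $b$ is skew-symmetric, then $q_1 + \dots + q_k = b(x,x) = 0$.  In
  both cases $Z$ is thus defined by $q_1,\dots,q_r$.

  Fix general flags and a basis of $A$.  It suffices to show that the
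  linear map $b \mapsto (q_1,\dots,q_r)$ is surjective when degenerate
  forms are allowed, since the non-degenerate forms then have a dense
  image.  In the symmetric case, choose $b$ so that the spaces $U_a$
  are mutually orthogonal.  Then $q_a(x) = b(v_a(x),v_a(x))$.  In the
  skew-symmetric case, choose $b$ so that its only non-zero blocks pair
  $U_{r+1}$ with $U_1,\dots,U_r$.  Then $q_a(x) =
  b(v_{r+1}(x),v_a(x))$ for $a \leq r$.  As each $v_a : A \to U_a$ is an
  isomorphism, the quadrics $q_1,\dots,q_r$ can be prescribed
  arbitrarily in either case.  The last assertion follows from
  Theorem~\ref{T:triple}(c).
\end{proof}

We combine this with the main result of \cite{hpt}.

\begin{thm}[Hassett, Pirutka, Tschinkel] \label{T:hpt}
  In the family of smooth complete intersections of three quadrics in
  $\bP^7$, the very general member is not stably rational, and the
  rational members are dense in the Euclidean topology.
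\end{thm}

\begin{cor} \label{C:jump}
  For every $n \geq 24$ there are three Schubert classes on $\LG(n,2n)$
  such that the fourfold $GW_2(\Omega_1,\Omega_2,\Omega_3)$ is rational
  for a Euclidean dense set of positions, and is not stably rational
  for very general positions.  In particular, every non-empty Zariski
  open subset of $(G/B)^3$ contains positions of both kinds.
\end{cor}
\begin{proof}
  Take $r=3$ and $m=8$ in Theorem~\ref{T:quadrics}, and apply
  Theorem~\ref{T:hpt} and Lemma~\ref{L:transfer}.
\end{proof}

The same argument applies to triple intersections on $\OG(n,2n)$ for
even $n \geq 32$.  Beauville has proved that a smooth complete
intersection of three quadrics in $\bP^6$ is unirational and not
rational \cite{beauville}.  The case $r=3$, $m=7$ therefore shows that
these two properties differ for Gromov-Witten varieties of cominuscule
spaces.

\begin{cor} \label{C:unirat}
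  For every $n \geq 21$ there are three Schubert classes on $\LG(n,2n)$
  such that, in general position, $GW_2(\Omega_1,\Omega_2,\Omega_3)$ is
  a unirational threefold that is not rational.
\end{cor}

\begin{remark}
  In degree zero the ranks can be lowered.  Apply
  Theorem~\ref{T:triple}(a) with $k=j=2$, $n_1=n_2=m$, and $\Sigma_3 =
  \{ K \mid K \cap F^3_{m+n_0} \neq 0 \}$.  Then $Z \subset \bP^{m-1}$ is
  the locus where the symmetric form $b$ vanishes on $R_x$.  It is
  defined by the three quadrics $b(v_a(x),v_c(x))$, $1 \leq a \leq c
  \leq 2$, which come from different blocks of $b$ and are thus
  general.  So the conclusions of Corollaries~\ref{C:jump} and
  \ref{C:unirat} hold for triple intersections on $\LG(16,32)$ and
  $\LG(14,28)$, respectively.
\end{remark}

\section{Cubic and quartic hypersurfaces} \label{S:pfaff}

\begin{thm} \label{T:pfaff}
  Each of the following families is realized by an intersection of
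  three Schubert varieties in the indicated orthogonal Grassmannian,
  and is birationally realized by a 3-point Gromov-Witten variety of
  degree $2$ on the same space.
  \[\begin{array}{ll}
    \text{Cubic threefolds:} & \OG(6,32) \\
    \text{Quartic threefolds:} & \OG(6,40) \\
    \text{Cubic fourfolds containing a plane:} & \OG(6,40)
  \end{array}\]
\end{thm}

For the quartics we need the following known fact, see e.g.\
\cite{ccg}.  A direct proof is short.

\begin{lemma} \label{L:quartic}
  A general quartic form in five variables can be written as $q_1 q_2 -
  q_3 q_4 + q_5 q_6$, where the $q_i$ are quadratic forms.
\end{lemma}
\begin{proof}
  The image of the differential of $(q_1,\dots,q_6) \mapsto q_1 q_2 -
  q_3 q_4 + q_5 q_6$ is the degree four part of the ideal
  $(q_1,\dots,q_6)$.  So it is enough to find six quadrics that
  generate all quartics.  Take $x_1^2,\dots,x_5^2$ and $(x_1 + \dots +
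  x_5)^2$.  Modulo the five squares, the quartics have the basis
  $\mu_c = \prod_{i \neq c} x_i$, $1 \leq c \leq 5$.  For $a \neq a'$ we
  have
  \[ (x_1 + \dots + x_5)^2\, x_a x_{a'} \ \equiv \
     2 \sum_{c \neq a,a'} \mu_c \,. \]
  The ideal thus contains the sum of any three distinct basis elements.
  It then contains all differences $\mu_c - \mu_{c'}$, and hence each
  $\mu_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pfaff}]
  Let $V$ be orthogonal.  We apply Theorem~\ref{T:triple}(b) with $k=4$
  and $j=2$.  Define $\Sigma_1$ and $\Sigma_2$ by (\ref{E:sigma}), and
  set $\Sigma_3 = \{ R \mid R \cap F^3_{m+n_0} \neq 0 \}$, where the
  dimensions for the three families are as follows.
  \[\begin{array}{lcccc}
    & m & (n_1,n_2,n_3,n_4) & n_0 & n \\ \hline
    \text{Cubic threefolds} & 5 & (5,5,5,1) & 0 & 16 \\
    \text{Quartic threefolds} & 5 & (5,5,5,5) & 0 & 20 \\
    \text{Cubic fourfolds} & 6 & (6,6,6,1) & 1 & 20
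  \end{array}\]
  Lemma~\ref{L:lines} identifies $\Sigma_1 \cap \Sigma_2 \cap \Sigma_3$
  with $\bP^{m-1}$.  The restriction of $b$ to $R_x$ is given by the
  skew-symmetric $4 \times 4$ matrix with entries $f_{ac}(x) =
  b(v_a(x),v_c(x))$.  Its radical contains a plane $K$ if and only if
  $x$ is a zero of the Pfaffian
  \[ f = f_{12} f_{34} - f_{13} f_{24} + f_{14} f_{23} \,. \]
  The six entries $f_{ac}$ with $a<c$ come from six different blocks
  $U_a \times U_c \to \C$ of $b$, and these blocks are unconstrained.
  The entries are therefore independent general forms of their
  respective degrees.

  In the quartic case all six entries are quadrics, so $f$ is a general
  quartic by Lemma~\ref{L:quartic}.  In the cubic cases, $f_{14}$,
  $f_{24}$, $f_{34}$ are linear and the other entries are quadrics.  So
  $f$ is a general cubic containing a linear subspace of codimension
  three.  For $m=6$ this is a general cubic fourfold containing a
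  plane.  For $m=5$ it is a general cubic threefold, since every cubic
  threefold contains a line.

  In all cases the hypersurface $\{f=0\}$ is smooth.  Since $m \leq 6$,
  the six general forms $f_{ac}$ have no common zero in $\bP^{m-1}$.
  The matrix consequently has rank two at each point of the
  hypersurface, and $K$ must be its kernel.  It follows that the
  projection $Z \to \{f=0\}$ is an isomorphism.  The assertion about
  degree $2$ is part (c) of Theorem~\ref{T:triple}.
\end{proof}

A smooth cubic threefold is unirational and not rational \cite{cg}.
Every birational automorphism of a smooth quartic threefold is
biregular, so these automorphisms form a finite group \cite{im}, and a
very general quartic threefold is not stably rational \cite{ctp}.
Both threefolds are Fano, and hence rationally connected.  We obtain
the following.

\begin{cor} \label{C:pfaff}
  There is a 3-point Gromov-Witten variety of conics on $\OG(6,32)$
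  that is unirational and not rational.  There is one on $\OG(6,40)$
  that is a rationally connected threefold with only finitely many
  birational automorphisms, and that is not stably rational in very
  general position.
\end{cor}

Notice also that the rationality problem for cubic fourfolds containing
a plane, studied by Hassett \cite{hassett}, becomes a special case of
Lee and Pandharipande's question, over a dense open subset of the
moduli space.

\section{A cohomologically trivial variety that is not uniruled}
\label{S:acyclic}

A projective variety $Y$ is {\em cohomologically trivial\/} if
$H^0(Y,\cO_Y) = \C$ and $H^i(Y,\cO_Y) = 0$ for $i>0$.  This is the
consequence of rationality that enters the computations of \cite{bm}.
The Gromov-Witten varieties in Corollaries~\ref{C:jump},
\ref{C:unirat}, and \ref{C:pfaff} are birational to smooth Fano
varieties, so they are cohomologically trivial and their $K$-theoretic
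invariants are equal to one.  They are still rationally connected.  We
finish by showing that even this can fail.

\begin{thm} \label{T:acyclic}
  There are three Schubert classes on $\LG(9,18)$ such that, in general
  position, $GW_1(\Omega_1,\Omega_2,\Omega_3)$ is an irreducible and
  cohomologically trivial threefold that is not uniruled.
\end{thm}
\begin{proof}
  Apply Theorem~\ref{T:triple}(a) and (c) with $n=9$, $k=3$, and $j=2$.
  We take $n_1=n_2=n_3=3$ in (\ref{E:sigma}), and $\Sigma_3 =
  \Gr(2,U)$.  By Lemma~\ref{L:lines}(a), we obtain a Gromov-Witten
  variety of degree one that is birational to
  \[ Z = \{ (x_1,x_2,x_3) \in \bP(U_1) \times \bP(U_2) \times \bP(U_3)
     \mid \rank\, (b(x_a,x_c))_{a,c} \leq 1 \} \,, \]
  where $b$ is a general symmetric form on $U = U_1 \oplus U_2 \oplus
  U_3$.  Define smooth quadric surfaces
  \[ Q_a = \{ (x_a : y_a) \in \bP(U_a \oplus \C) \mid
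     b(x_a,x_a) = y_a^2 \} \,, \]
  with hyperplane classes $H_a$, and set $Q = Q_1 \times Q_2 \times
  Q_3$.  Let $W \subset Q$ be the subscheme defined by the three
  equations
  \begin{equation} \label{E:cover}
    b(x_a,x_c) = y_a y_c \,, \qquad 1 \leq a < c \leq 3 \,.
  \end{equation}
  Let $\sigma$ be the involution of $W$ that changes the signs of
  $y_1,y_2,y_3$.  A symmetric matrix of rank at most one has the form
  $(y_a y_c)$ for a vector $y$ that is unique up to sign.  The
  projection $W/\sigma \to Z$ is therefore bijective.

  The vectors $x_a$ do not vanish on $Q$.  So at each point of $Q$, the
  equations (\ref{E:cover}) impose three independent affine conditions
  on the off-diagonal blocks of $b$.  Generic smoothness shows that $W$
  is a smooth complete intersection of divisors of classes $H_1+H_2$,
  $H_1+H_3$, and $H_2+H_3$.  These add up to $-K_Q$, so the canonical
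  bundle of $W$ is trivial.  The Koszul resolution of $\cO_W$ starts
  with $\cO_Q$ and ends with $\cO(K_Q)$.  Its other terms are sums of
  line bundles $\cO(-H_a-H_c)$ and $\cO(-2H_a-H_c-H_e)$, where $\{a,c,e\}
  = \{1,2,3\}$.  These have no cohomology, because $\cO_{Q_c}(-1)$ has
  none.  Hence $H^i(W,\cO_W)$ has dimension one for $i=0,3$, and is zero
  otherwise.  In particular, $W$ is an irreducible threefold.

  The fixed points of $\sigma$ are given by $y_1=y_2=y_3=0$.  They are
  the zeros of the three general bilinear forms $b(x_a,x_c)$ on a
  product of three conics, so there are $2 \cdot 2^3 = 16$ of them.
  Since they are isolated, $\sigma$ acts by $-1$ on the tangent space at
  each of them.  A nowhere vanishing $3$-form $\omega$ on $W$ must
  therefore satisfy $\sigma^* \omega = -\omega$.  By Serre duality,
  $\sigma$ also acts by $-1$ on $H^3(W,\cO_W)$.

  Let $W'$ be the blowup of $W$ at the fixed points, and set $Y =
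  W'/\sigma$.  This is a smooth projective model of $Z$, and
  \[ H^i(Y,\cO_Y) = H^i(W,\cO_W)^\sigma = 0 \quad \text{for $i>0$.} \]
  Since the Gromov-Witten variety has rational singularities, it is
  cohomologically trivial.

  Finally, the invariant form $\omega^{\otimes 2}$ descends to $Y$ away
  from the exceptional divisors.  Near a point of an exceptional
  divisor, $W'$ has analytic coordinates $(t,u,v)$ in which $\sigma$
  changes the sign of $t$, and in which $\omega$ is a unit times $t^2\,
  dt \wedge du \wedge dv$.  In the coordinates $(w,u,v)$ on $Y$, where
  $w = t^2$, the form $\omega^{\otimes 2}$ is a unit times $w\,(dw
  \wedge du \wedge dv)^{\otimes 2}$.  It is therefore regular on all of
  $Y$.  We conclude that $H^0(Y,2K_Y) \neq 0$, so $Y$ is not uniruled.
\end{proof}

\begin{remark}
  All of these birational types also occur on complete flag varieties.
  Let $\pi : G/B \to X_s$ be the projection, and let $\Omega \subset
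  G/B$ be the Schubert variety whose open cell maps isomorphically onto
  $\Omega_1^\circ$.  In general position, $\Omega \cap
  \pi^{-1}(\Omega_2) \cap \pi^{-1}(\Omega_3)$ is birational to $\Omega_1
  \cap \Omega_2 \cap \Omega_3$.
\end{remark}

Every construction in this paper depends on the form $b$, which has no
counterpart for three flags of type A.  The following problem is
therefore left open.

\begin{question}
  Is every cohomologically trivial 3-point Gromov-Witten variety of a
  partial flag variety of type A stably rational?
\end{question}

\end{document}
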